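\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\DeclareMathOperator{\lh}{lh}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cR}{\mathcal R}

\title[Maximal discrete sets without Ramsey theory]{Maximal discrete sets in the Sacks and Miller extensions, without Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Schrittesser and T\"ornquist proved that after a Sacks or a Miller real is added to $L$, every $\Sigma^1_1$ binary relation still has a $\Delta^1_2$ maximal discrete set. We give a short proof of this theorem in its relativized form. An elementary Baire category argument replaces the partition theorems of Galvin and Spinas, the construction in $L$ does not mention forcing, and one definition works for both extensions.
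\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

{\bf (A)} This note is about the following common generalization of independent sets in graphs, antichains in preorders and partial transversals of equivalence relations.

\begin{definition}
Given a binary relation $\cR$ on $X$, we call $A\subseteq X$ \emph{$\cR$-discrete} if $y\mathbin{\cR}z$ fails whenever $y$ and $z$ are distinct points of $A$. Such a set is \emph{maximal} if it has no $\cR$-discrete proper superset.
\end{definition}

In $L$, the canonical wellordering of the reals provides every $\Sigma^1_1$ relation with a $\Delta^1_2$ maximal discrete set. This fails once a Cohen or a random real is added. Our aim is a simpler proof of the main result of \cite{ST}, which says that Sacks and Miller reals behave differently.

\begin{theorem}[Schrittesser--T\"ornquist]\label{t.main}
Suppose $x$ is Sacks or Miller generic over $L$. Then in $L[x]$, every $\Sigma^1_1$ binary relation $\cR$ on an effectively presented Polish space has a $\Delta^1_2$ maximal $\cR$-discrete set.
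\end{theorem}

We prove the stronger form \cite[Theorem~3.1]{ST}, which allows a real parameter and asks for a definition that also works in the ground model. The applications in \cite{ST}, among them a $\Pi^1_1$ maximal orthogonal family of measures in $L[x]$, depend only on the statement of the theorem and are not repeated here.

\medskip

{\bf (B)} The proof in \cite{ST} runs through all pairs consisting of a condition and a continuous function. It relies on shrinking a condition until its image is either discrete or pairwise related. For Sacks forcing this is Galvin's theorem \cite[19.7]{kechris1995}. For Miller forcing it is a considerably harder partition theorem for superperfect sets, which goes back to Spinas \cite{spinas} and is quoted in \cite{ST} from \cite[Corollary~5.68]{todorcevic}. The recursion branches according to what the condition forces, so the complexity of the forcing relation must be computed as well.

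Later proofs cover iterated Sacks forcing. Schrittesser \cite{schrittesser} extends Galvin's theorem to iterations. Schilhan \cite{schilhan}, who credits Budinas with the case of equivalence relations, uses mutual Cohen genericity to treat hypergraphs. These arguments are longer, and their results do not include Miller forcing, for which we know of no proof other than that of \cite{ST}.

We make two changes. First, a large set of pairwise related points is more than is needed: \emph{one} point with a large neighbourhood will do. If there is no such point, then all neighbourhoods are bounded, and a direct construction produces a large discrete set. Second, ``large'' can mean ``unbounded in $\omega^\omega$'' for both forcings, because a Sacks name, too, can be read along $\omega^{<\omega}$. The recursion then consists of a single instruction, and forcing enters only when maximality is checked.

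Much is borrowed. The plan of adding a point or a continuous image of a tree at each of $\omega_1$ stages is that of \cite{ST}. Schilhan \cite[Proposition~4.23]{schilhan} also replaces homogeneity by a weaker alternative, in which a new real either lies in a ground model independent set or is dependent on one. Solecki and Spinas \cite{solecki-spinas} showed that an analytic relation with $\sigma$-bounded sections has a closed free set which is not $\sigma$-bounded. Lemma~\ref{l.free} is a version of their theorem, and Lemma~\ref{l.read} is a version of the familiar continuous reading of names; we prove both in full. Our contribution is to see that these suffice, by way of Proposition~\ref{p.step}. Apart from textbook material we quote only a theorem of Kechris \cite{kechris1977}, whose work is also used in \cite{ST}.

\medskip

{\bf (C)} In \S\ref{s.step} we prove, in ZFC, the proposition that supplies one step of the recursion. In \S\ref{s.main} we carry out the recursion and deduce Theorem~\ref{t.main}. Two questions are recorded in \S\ref{s.questions}.

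\section{Enlarging an analytic discrete set}\label{s.step}

Throughout this section $\cR$ is an analytic relation on $\omega^\omega$, and ``discrete'' means $\cR$-discrete. Put
\[
y\approx z\iff y=z\ \vee\ y\mathbin{\cR}z\ \vee\ z\mathbin{\cR}y,
\qquad
N(A)=\{y:(\exists z\in A)\ y\approx z\}.
\]
If $A$ is discrete and $y\notin N(A)$, then $A\cup\{y\}$ is discrete. A discrete set $A$ is maximal exactly when $N(A)$ is the whole space.

We write $v\leq^* w$ if $v(n)\leq w(n)$ for all but finitely many $n$. A real $w$ \emph{bounds} $S\subseteq\omega^\omega$ if $v\leq^* w$ for all $v\in S$, and $S$ is \emph{bounded} if some $w$ bounds it. Bounded sets are meagre. A non-empty tree $T\subseteq\omega^{<\omega}$ is \emph{superperfect} if every node extends to one with infinitely many immediate successors in $T$. The set $[T]$ of branches of such a tree is unbounded.

\begin{prop}\label{p.step}
Let $A\subseteq\omega^\omega$ be analytic and discrete, and let $f\colon\omega^\omega\to\omega^\omega$ be continuous. Then there is an analytic discrete set $B\supseteq A$ such that $f^{-1}(N(B))$ is unbounded.
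\end{prop}

We first recall Kechris's theorem \cite{kechris1977} (see \cite{kanovei} for another proof) and two standard consequences of it.

\begin{fact}[Kechris]\label{f.kechris}
Every $\Sigma^1_1[a]$ subset of $\omega^\omega$ either is bounded by a $\Delta^1_1[a]$ real or contains $[T]$ for some superperfect tree $T$.
\end{fact}

\begin{fact}\label{f.sections}
Let $E\subseteq\omega^\omega\times\omega^\omega$ be $\Sigma^1_1[a]$, with sections $E_u=\{v:(u,v)\in E\}$.
\begin{enumerate}[label=(\alph*)]
\item The set $D=\{u: E_u\text{ is bounded}\}$ is $\Pi^1_1[a]$.
\item There is a Baire measurable $b\colon\omega^\omega\to\omega^\omega$ such that $b(u)$ bounds $E_u$ for all $u\in D$.
\end{enumerate}
\end{fact}

\begin{proof}
The relation ``$w$ bounds $E_u$'' is $\Pi^1_1[a]$, and by Fact~\ref{f.kechris}, $u\in D$ iff it has a witness $w\in\Delta^1_1[u,a]$. For any $\Pi^1_1[a]$ relation, the set of $u$ with such a witness is $\Pi^1_1[a]$, and on this set a witness $b(u)$ can be chosen so that ``$b(u)(n)=m$'' is $\Pi^1_1[a]$; see \cite[4D.3 and 4D.6]{moschovakis}. Let $b$ be constant off $D$. It is Baire measurable because coanalytic sets have the Baire property.
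\end{proof}

The next lemma takes the place of both partition theorems. We write $O_t$ for the set of reals extending $t\in\omega^{<\omega}$.

\begin{lemma}[cf.\ \cite{solecki-spinas}]\label{l.free}
Let $C\subseteq\omega^\omega$ be comeagre and $b\colon\omega^\omega\to\omega^\omega$ Baire measurable. There is a superperfect tree $T$ such that $[T]\subseteq C$ and $v\not\leq^* b(u)$ for all distinct $u,v\in[T]$.
\end{lemma}

\begin{proof}
Shrinking $C$, we may assume that $b\res C$ is continuous \cite[8.38]{kechris1995} and that $C$ is the intersection of dense open sets $D_1\supseteq D_2\supseteq\cdots$. Assign to each $n>0$ a \emph{parent} $n^-<n$, in such a way that every $m\in\omega$ is the parent of infinitely many $n$. Put $t_0=\emptyset$, and for $n=1,2,\dots$ do the following.
\begin{enumerate}
\item Pick $k_n$ larger than all $k_j$ and $r_{j,m}$ chosen at stages $j<n$.
\item Extend $t_{n^-}\conc k_n$ to a sequence $t_n$ such that $O_{t_n}\subseteq D_n$ and, for each $m<n$, the number $b(u)(\lh t_m)$ has a constant value $r_{n,m}$ for $u\in C\cap O_{t_n}$.
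\end{enumerate}
In (2), any long enough initial segment of a point of $C$ extending $t_{n^-}\conc k_n$ will do.

Let $T$ consist of the initial segments of the $t_n$. The $t_n$ with $n^-=m$ extend distinct immediate successors of $t_m$. Hence $T$ is superperfect, and for each $v\in[T]$ the set $I_v=\{n:t_n\subseteq v\}$ is infinite, contains $0$, and has each of its elements as the parent of the next. In particular $v\in C$.

Let $u,v\in[T]$ be distinct. Then $I_u\cap I_v$ is finite, so there are arbitrarily large $j\in I_u\setminus I_v$. Given such a $j$, take consecutive elements $m,n$ of $I_v$ with $m<j<n$. Since $n^-=m$,
\[
v(\lh t_m)=k_n>r_{j,m}=b(u)(\lh t_m).
\]
As $j$ tends to infinity so does $\lh t_m$, and therefore $v\not\leq^* b(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.step}]
If $f^{-1}(N(A))$ is unbounded, take $B=A$. Otherwise its complement $C$ is comeagre. Consider the analytic set
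\[
E=\{(u,v):f(u)\approx f(v)\}.
\]
If $E_u$ is unbounded for some $u\in C$, take $B=A\cup\{f(u)\}$. Otherwise Fact~\ref{f.sections}(b) gives a Baire measurable $b$ such that $b(u)$ bounds $E_u$ for all $u\in C$. Let $T$ be as in Lemma~\ref{l.free}, and take $B=A\cup f([T])$. This set is discrete, since $f([T])$ misses $N(A)$ and $v\notin E_u$ for distinct $u,v\in[T]$. Finally, $f^{-1}(N(B))$ contains $[T]$.
\end{proof}

\section{One definition for the Sacks and Miller extensions}\label{s.main}

Theorem~\ref{t.main} is the case $a=0$ of the following.

\begin{theorem}\label{t.full}
Let $a\in\omega^\omega$, and let $\cR$ be a $\Sigma^1_1[a]$ binary relation on an effectively presented Polish space $X$. There are a $\Sigma^1_2[a]$ formula and a $\Pi^1_2[a]$ formula which are equivalent, and define a maximal $\cR$-discrete set, in $L[a]$ and in every extension of $L[a]$ by a Sacks or a Miller real.
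\end{theorem}

Recall that Sacks conditions are the perfect subtrees of $2^{<\omega}$ and Miller conditions are the superperfect trees, ordered by inclusion. If $q$ is a condition and $t\in q$, then $(q)_t$ is the condition consisting of the nodes of $q$ comparable with $t$. Any $h\colon\omega^{<\omega}\to\omega$ determines a continuous map $h^*\colon\omega^\omega\to\omega^\omega$ by
\[
h^*(u)(n)=h(u\res n).
\]
In a forcing extension, $h^*$, $[T]$ and analytic sets are reinterpreted from their codes. The following lemma is all we need to know about the two forcings.

\begin{lemma}\label{l.read}
Suppose $p$ is a Sacks or Miller condition and $p\forces\dot y\in\omega^\omega$. There is $h\colon\omega^{<\omega}\to\omega$ such that for every superperfect tree $T$, some $q\leq p$ forces $\dot y\in h^*([T])$.
\end{lemma}

\begin{proof}
By recursion on $s\in\omega^{<\omega}$ we choose a condition $p_s$, a node $t_s\in p_s$ and a number $h(s)$ with
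\[
p_s=(p_s)_{t_s}\quad\text{and}\quad p_s\forces\dot y(\lh s)=h(s).
\]
Start with $t_\emptyset=\emptyset$ and any $p_\emptyset\leq p$ deciding $\dot y(0)$. Given $p_s$, pick pairwise incomparable nodes $t_{s\conc i}\in p_s$ for $i\in\omega$; in the Miller case, let them be immediate successors of a single node. They necessarily extend $t_s$. Then choose $p_{s\conc i}\leq(p_s)_{t_{s\conc i}}$ deciding $\dot y(\lh s+1)$.

Let $T$ be superperfect. Put $S=T$ in the Miller case, and let $S$ be a finitely branching perfect subtree of $T$ in the Sacks case. Let $q$ consist of the initial segments of the $t_s$ with $s\in S$. The map $s\mapsto t_s$ preserves extension and incomparability, so $q$ is a perfect subtree of $p$, and $(q)_{t_s}\subseteq p_s$ for $s\in S$. In the Miller case $q$ is superperfect: if $s$ has infinitely many immediate successors in $S$, then some node extending $t_s$ has infinitely many in $q$. Thus $q$ is a condition below $p$.

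Let $G$ be a generic filter containing $q$, with generic real $x\in[q]$. For each $s\in S$, the nodes $t_{s\conc i}$ with $s\conc i\in S$ have bounded length, so a branch of $q$ through $t_s$ passes through one of them. Hence in the extension there is $u\in[S]$ with $t_{u\res n}\subseteq x$ for all $n$. Then $G$ contains $(q)_{t_{u\res n}}$, and so $p_{u\res n}$, for all $n$. This means that $\dot y^G=h^*(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.full}]
It is enough to find the $\Sigma^1_2[a]$ formula, since a maximal discrete set $\mathcal A$ satisfies
\[
y\notin\mathcal A\iff(\exists z\in\mathcal A)\ (z\neq y\wedge z\approx y),
\]
where $\approx$ is defined as in \S\ref{s.step}.

We may also assume $X=\omega^\omega$. Indeed, let $\langle d_n:n\in\omega\rangle$ be the dense sequence in the presentation of $X$, and let $\pi(u)=\lim_n d_{u(n)}$ if this limit exists and $\pi(u)=d_0$ otherwise. Then $\pi\colon\omega^\omega\to X$ is a surjection with arithmetical graph. It maps a maximal discrete set for the $\Sigma^1_1[a]$ relation $\pi(u)\approx\pi(v)$ to a maximal $\cR$-discrete set, and it maps $\Sigma^1_2[a]$ sets to $\Sigma^1_2[a]$ sets.

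\medskip

Fix a $\Sigma^1_1$ set $U\subseteq\omega^\omega\times\omega^\omega$ whose sections $U_c$ are all the analytic sets. Say that a countable set of reals $K$ \emph{handles} $h\colon\omega^{<\omega}\to\omega$ if the set $B=\bigcup_{c\in K}U_c$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $B$ is discrete;
\item $(h^*)^{-1}(N(B))$ is unbounded.
\end{enumerate}
As statements about $h$ and an enumeration of $K$, (i) is $\Pi^1_1[a]$, and (ii) is $\Sigma^1_1[a]$ by Fact~\ref{f.sections}(a).

Work in $L[a]$, with its canonical wellordering. List the functions from $\omega^{<\omega}$ to $\omega$ in increasing order as $\langle h_\xi:\xi<\omega_1\rangle$. By recursion,
\[
\text{let $c_\xi$ be the least real such that $\{c_\delta:\delta\leq\xi\}$ handles $h_\xi$.}
\]
Such a real exists by Proposition~\ref{p.step}, applied to $h_\xi^*$ and $\bigcup_{\delta<\xi}U_{c_\delta}$; the latter is a countable increasing union of analytic discrete sets, hence analytic and discrete. Put $\mathcal C=\{c_\xi:\xi<\omega_1\}$ and $A_\xi=\bigcup_{\delta\leq\xi}U_{c_\delta}$.

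\begin{claim}
One $\Sigma^1_2[a]$ formula defines $\mathcal C$ in $L[a]$ and in all its forcing extensions.
\end{claim}

\noindent{\it Proof of claim}: This is the usual reflection argument (see \cite[Chapters~13 and 25]{jech} for the background). Fix a finite fragment of ZFC which suffices for the basic theory of $L[a]$, for $\Pi^1_1$-absoluteness, for Fact~\ref{f.sections} and for carrying out the recursion above. Call a transitive set $M\ni a$ \emph{good} if it satisfies this fragment and $V=L[a]$.

A good $M$ is a level of $L[a]$, and its canonical wellordering is an initial segment of the true one. Moreover, $M$ is correct about whether $K$ handles $h$, provided $h,K\in M$ and $K$ is countable in $M$. By induction, $h_\xi^M=h_\xi$ and $c_\xi^M=c_\xi$ for all $\xi<\omega_1^M$, so $\mathcal C^M\subseteq\mathcal C$. Conversely, if $c\in\mathcal C$, then reflecting in $L[a]$ and collapsing a countable elementary submodel gives a countable good $M$ with $c\in\mathcal C^M$. So in each of the models in question,
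\[
c\in\mathcal C\iff\text{there is a countable good $M$ with $c\in\mathcal C^M$}.
\]
Coding $M$ by a wellfounded relation on $\omega$ shows that the right-hand side is $\Sigma^1_2[a]$.
\hfill{\tiny Claim.}$\dashv$

\medskip

Let $\mathcal A$ be defined by the $\Sigma^1_2[a]$ formula $(\exists c\in\mathcal C)\ y\in U_c$. In $L[a]$ and in each of its forcing extensions, $\mathcal A$ is the increasing union of the sets $A_\xi$. These remain discrete by $\Pi^1_1$-absoluteness, so $\mathcal A$ is discrete.

It remains to see that every real lies in $N(\mathcal A)$. By (ii) and Fact~\ref{f.kechris}, for each $\xi$ there is a superperfect tree $T_\xi\in L[a]$ such that
\begin{equation}\label{e.caught}
h_\xi^*([T_\xi])\subseteq N(A_\xi).
\end{equation}
This is a $\Pi^1_2$ statement about reals of $L[a]$, so by Shoenfield's theorem it holds in all forcing extensions of $L[a]$.

Each real of $L[a]$ is the constant value of some $h_\xi^*$, so \eqref{e.caught} shows that $\mathcal A$ is maximal in $L[a]$. Now suppose that a Sacks or Miller condition $p$ forces $\dot y\in\omega^\omega$ over $L[a]$. The function given by Lemma~\ref{l.read} is $h_\xi$ for some $\xi$, so some $q\leq p$ forces $\dot y\in h_\xi^*([T_\xi])$. By \eqref{e.caught}, $q$ forces $\dot y\in N(\mathcal A)$. As $p$ and $\dot y$ were arbitrary, $\mathcal A$ is maximal in every Sacks or Miller extension of $L[a]$.
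\end{proof}

\section{Open problems}\label{s.questions}

The argument above does not settle the following questions.

\begin{enumerate}
\item Does Theorem~\ref{t.main} hold after a countable support iteration of Miller forcing? For Sacks forcing it does, by \cite{schrittesser}.
\item Can $\cR$ be taken to be $\Pi^1_1$ in Theorem~\ref{t.full}? This was raised in \cite{ST}. Both Fact~\ref{f.sections} and the absoluteness of discreteness for countable models use that $\cR$ is analytic.
\end{enumerate}

\end{document}
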